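\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\Tree}{\mathrm{Tr}}
\newcommand{\WF}{\mathrm{WF}}

\title{The descriptive complexity of purely infinite Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the purely infinite algebras form a complete coanalytic, and
hence non-Borel, subset of the Polish space of separable unital Banach
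algebras. This answers a question of Kania. The same holds for the simple
algebras, and the full complexity is already present among semisimple
algebras of operators on a Hilbert space.

The proof attaches an operator algebra to each closed subset of the space
underlying a uniform algebra. It is purely infinite exactly when the subset
is a set of uniqueness. As an application we obtain purely infinite operator
algebras whose failure to be uniformly purely infinite is measured by
arbitrarily large countable ordinals.
\end{abstract}

\maketitle

\section{Introduction}

Many algebraic properties of a $C^*$-algebra come with norm estimates for
free. In a general Banach algebra the estimates are lost, and one can ask
whether some weaker quantitative statement always remains. Descriptive set
theory makes this question precise. A property that can be verified by
countably many norm conditions on a dense sequence defines a Borel set of
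algebras, so a property that is not Borel has no criterion of this kind.

Our motivating example is pure infiniteness. A unital Banach algebra
$A\ne\C$ is \emph{purely infinite} if the equation $bac=1$ can be solved for
every non-zero $a$ in $A$. The basic examples are the Cuntz algebras,
\cite{Cuntz}, and their $L^p$-analogues, \cite{Phillips}. In a $C^*$-algebra
with this property one can take $\|b\|\|c\|$ arbitrarily close to
$\|a\|^{-1}$, cf.\ \cite[Proposition 4.1.1]{Ror}. It is then enough to test
the equation on a dense set of elements $a$, and the property is Borel among
separable $C^*$-algebras. Simplicity of separable $C^*$-algebras is Borel as
well, see \cite{FTT}.

Daws and Horv\'ath showed in \cite{DH} that the estimate can fail outside
$C^*$-algebras. They constructed a purely infinite Banach $^*$-algebra in
which $\|b\|\|c\|$ cannot be bounded as $a$ runs through the unit sphere, so
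that its ultrapowers are not purely infinite. Kania, \cite{Kania}, recently
located a number of properties of separable Banach algebras in the Borel
hierarchy. He notes that pure infiniteness, without a uniform bound, is
coanalytic, and he leaves open whether it is Borel and whether it is complete
coanalytic, \cite[Section 14]{Kania}. He also points out that simplicity of
Banach algebras is out of reach of the arguments used for $C^*$-algebras.

We prove that both properties are complete coanalytic
(Theorem~\ref{thm:main}). To each tree $T$ on $\N$ we associate, in a
continuous way, a separable semisimple operator algebra $A_T$. It is purely
infinite if $T$ is well-founded, and otherwise it is not even simple. It
follows that no Borel condition, and no analytic one, lies between pure
infiniteness and simplicity (Corollary~\ref{cor:analytic}).

In Section~\ref{sec:toeplitz} we start with a uniform algebra $R$ on a
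compact space $\Omega$ and a closed subset $X$ of $\Omega$. We adjoin
isometries that compress the functions in $R$ to their values at points of
$X$. For $R=C(\Omega)$ this gives a Toeplitz--Pimsner algebra, \cite{Pimsner},
of the kind used by Kumjian in \cite{Kumjian} to produce purely infinite
simple $C^*$-algebras, and our compression argument goes back to Cuntz,
\cite{Cuntz}. For general $R$ we compute the infimum of $\|b\|\|c\|$ exactly,
and we find that the algebra is purely infinite if and only if no non-zero
function in $R$ vanishes on $X$ (Theorem~\ref{thm:uniqueness}).

In Section~\ref{sec:trees} we code well-foundedness by such sets of
uniqueness in the infinite polydisc. There are classical models for this
step. Kaufman and Solovay showed that the closed sets of uniqueness for
trigonometric series form a complete coanalytic set, see \cite{KL}, and
Kaufman showed that the injective operators on $c_0$ do so too,
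\cite{Kaufman}. Section~\ref{sec:complexity} contains the main theorem and an
ordinal hierarchy of purely infinite algebras. In Section~\ref{sec:finite} we
use Goodearl's inductive limits, \cite{Goodearl}, to show that simplicity is
just as complicated among stably finite algebras.

\section{Notations and a preliminary result}\label{sec:notations}

All Banach algebras are complex and unital, with $\|1\|=1$, and all ideals
are two-sided. An \emph{operator algebra} is a closed unital subalgebra of a
$C^*$-algebra. An element is \emph{full} if it belongs to no proper ideal.
We let $\N=\{1,2,\dots\}$.

For an element $a$ of a Banach algebra $A$ put, following \cite{DH},
\[
C(a)=\inf\{\|b\|\|c\| : b,c\in A,\ bac=1\}\in(0,\infty].
\]
Thus $A\neq\C$ is purely infinite if and only if $C(a)<\infty$ for all
$a\ne0$, and in this case $A$ is simple. We call $A$ \emph{uniformly purely
infinite} if, in addition, $C$ is bounded on the unit sphere. The Neumann
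series shows that
\begin{equation}\label{eq:neumann}
C(a)\le\frac{\|b\|\|c\|}{1-\|bac-1\|}\qquad\text{whenever }\|bac-1\|<1.
\end{equation}
In particular, $C$ is upper semi-continuous.

We use the unital form of the quotient coding from \cite{Kania}. Let $F$ be
the $\ell^1$-algebra of the free monoid on countably many letters, and fix a
countable dense subset $F_0$ of $F$. Every sequence $(a_n)$ in the closed
unit ball of a Banach algebra $A$ determines a contractive unital
homomorphism $Q\colon F\to A$ that sends the $n$th letter to $a_n$. If the
sequence is dense in the unit ball, then $Q$ is a metric surjection, that is,
it induces an isometric isomorphism $F/\ker Q\cong A$.

Let $\cB$ be the set of proper closed ideals in $F$. For $I\in\cB$ and
$\xi\in F$ put $\|\xi\|_I=\operatorname{dist}(\xi,I)$, and give $\cB$ the
weakest topology that makes all the maps $I\mapsto\|\xi\|_I$ continuous. This
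is the Wijsman topology, which is Polish on the set of all non-empty closed
subsets of $F$, \cite{Beer}. A closed set belongs to $\cB$ precisely when its
distance function is a submultiplicative seminorm with value $1$ at the unit.
These are closed conditions, so $\cB$ is a Polish space. We say that $I$
\emph{codes} the algebra $F/I$. The function $(I,\xi)\mapsto\|\xi\|_I$ is
jointly continuous, since it is $1$-Lipschitz in $\xi$.

Let $\Sigma$ be the set of finite sequences in $\N$. For $t\in\Sigma$ we
write $|t|$ for its length and $t|k$ for its initial segment of length $k$.
If $t\neq\emptyset$, then $t^-$ is $t$ with the last term removed. A
\emph{tree} is a non-empty subset of $\Sigma$ that is closed under initial
segments. The trees form a closed subset $\Tree$ of $2^\Sigma$. A tree is
\emph{well-founded} if it has no infinite branch. The set $\WF$ of
well-founded trees is \emph{complete coanalytic}: it is coanalytic, and every
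coanalytic subset of a zero-dimensional Polish space is its preimage under a
continuous map. In particular, $\WF$ is not analytic. See
\cite[Sections 27.A and 32.B]{Kechris}.

The first part of the next proposition is the easy half of the main theorem.
For pure infiniteness it is already noted in \cite{Kania}.

\begin{proposition}\label{prop:codes}
\mbox{}
\begin{enumerate}
\item The codes of purely infinite algebras, and the codes of simple
algebras, form coanalytic subsets of $\cB$.
\item Let $D$ be a Banach algebra, and let $T\mapsto g_k^T$, $k\in\N$, be
norm-continuous maps $\Tree\to D$. Let $A_T$ be the closed unital subalgebra
of $D$ generated by $g_1^T,g_2^T,\dots$. Then there is a continuous map
$T\mapsto I_T$ from $\Tree$ to $\cB$ such that $F/I_T$ is isometrically
isomorphic to $A_T$ for all $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). The condition $F/I\ne\C$ is Borel, as it says that some element of $F_0$
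has positive distance from $\C1$ in the seminorm $\|\cdot\|_I$. By
\eqref{eq:neumann}, such an algebra fails to be purely infinite if and only
if there exists $\xi\in F$ with
\[
\|\xi\|_I>0\quad\text{and}\quad\|b\xi c-1\|_I\ge1\ \text{ for all }b,c\in F_0.
\]
This is a Borel condition on the pair $(I,\xi)$, so its projection to $\cB$
is analytic. For simplicity, replace $b\xi c$ by finite sums
$\sum_j b_j\xi c_j$ with $b_j,c_j\in F_0$.

(2). Let $(p_n)$ enumerate the non-commutative polynomials in countably many
variables with coefficients in $\mathbb Q+i\mathbb Q$, and put
\[
a_n^T=\frac{p_n(g_1^T,g_2^T,\dots)}{\max\{1,\|p_n(g_1^T,g_2^T,\dots)\|\}}.
\]
The sequence $(a_n^T)_n$ is dense in the unit ball of $A_T$, and each $a_n^T$
depends continuously on $T$. Let $Q_T\colon F\to A_T$ be the associated
metric surjection, and let $I_T$ be its kernel. The map $T\mapsto Q_T(\xi)$
is continuous when $\xi$ is finitely supported, and hence for all $\xi$,
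because each $Q_T$ is contractive. Finally, $\|\xi\|_{I_T}=\|Q_T(\xi)\|$.
\end{proof}

\begin{remark}
The proof of (2) is unchanged if $F$ is replaced by the $\ell^1$-algebra of
the free semigroup. Our hardness results therefore also hold in the coding of
all separable Banach algebras, unital or not.
\end{remark}

\section{Pure infiniteness of Toeplitz algebras over a uniform algebra}
\label{sec:toeplitz}

Throughout this section, $\Omega$ is a compact Hausdorff space and $R$ is a
closed unital subalgebra of $C(\Omega)$. We fix a sequence $x=(x_i)_{i\in\N}$
in $\Omega$ \emph{in which every term is repeated infinitely often}, and we
let $X$ be the closure of $\{x_i:i\in\N\}$.

\begin{definition}
The set $X$ is a \emph{set of uniqueness} for $R$ if $0$ is the only function
in $R$ that vanishes on $X$.
\end{definition}

Let $W$ be the monoid of finite words in the alphabet $\N$, and let
$(\delta_w)_{w\in W}$ be the standard basis of $\ell^2(W)$. Define isometries
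$s_i$ by $s_i\delta_w=\delta_{iw}$, and extend $i\mapsto s_i$
multiplicatively to all words. Let $e$ be the projection onto
$\C\delta_\emptyset$. As $W$ is the disjoint union of $\{\emptyset\}$ and the
sets $iW$, we have $s_i^*s_j=\delta_{ij}1$, and $1=e+\sum_is_is_i^*$ in the
strong topology.

We work in the $C^*$-algebra $D$ of norm-continuous functions
$\Omega\to B(\ell^2(W))$, where operators are identified with constant
functions. For $f\in R$ define $\hat f\in D$ by
\begin{equation}\label{eq:hat}
\hat f(y)=f(y)\,e+\sum_{i\in\N}f(x_i)\,s_is_i^*,\qquad y\in\Omega.
\end{equation}
The map $f\mapsto\hat f$ is an isometric unital homomorphism, and
\begin{equation}\label{eq:relations}
\hat fs_i=f(x_i)s_i,\qquad s_i^*\hat f=f(x_i)s_i^*.
\end{equation}

\begin{definition}
Let $\cO(R,x)$ be the closed subalgebra of $D$ generated by the elements
$\hat f$, $s_i$ and $s_i^*$, where $f\in R$ and $i\in\N$.
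\end{definition}

Each product $s_w^*s_v$ is zero, or of the form $s_u$ or $s_u^*$. Together
with \eqref{eq:relations} this shows that the elements $s_v\hat fs_w^*$, with
$v,w\in W$ and $f\in R$, span a dense subalgebra of $\cO(R,x)$.

For $a\in\cO(R,x)$ and $\xi,\eta\in\ell^2(W)$ put
\[
a_{\xi,\eta}(y)=\langle a(y)\eta,\xi\rangle,\qquad
\|a\|_X=\sup_{y\in X}\|a(y)\|.
\]
Note that $\|\cdot\|_X$ is a submultiplicative seminorm with $\|1\|_X=1$, and
that $\|\hat f\|_X=\sup_X|f|$. If $\xi$ is finitely supported, we write
$s_\xi=\sum_w\xi(w)s_w$, so that $s_\xi\delta_\emptyset=\xi$.

\begin{lemma}\label{lem:compress}
Let $a\in\cO(R,x)$ and $\xi,\eta\in\ell^2(W)$.
\begin{enumerate}
\item The function $a_{\xi,\eta}$ belongs to $R$.
\item If $\xi$ and $\eta$ are finitely supported, then
\[
\lim_{i\to\infty}\big\|(s_\xi s_i)^*a\,(s_\eta s_i)-a_{\xi,\eta}(x_i)1\big\|=0
\quad\text{and}\quad\lim_{i\to\infty}\|s_\xi s_i\|=\|\xi\|.
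\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1). If $a=s_v\hat fs_w^*$, then $a_{\xi,\eta}$ is a scalar multiple of $f$
plus a constant, by \eqref{eq:hat}. The general case follows, since
$a\mapsto a_{\xi,\eta}$ is linear and bounded.

(2). For $b\in\cO(R,x)$ write $b_0=b_{\delta_\emptyset,\delta_\emptyset}$. We
claim that
\begin{equation}\label{eq:compress}
\lim_{i\to\infty}\|s_i^*bs_i-b_0(x_i)1\|=0.
\end{equation}
The linear maps $b\mapsto s_i^*bs_i-b_0(x_i)1$ have norm at most $2$, so it
suffices to consider $b=s_v\hat fs_w^*$. If $v=w=\emptyset$, then $b_0=f$ and
$s_i^*bs_i=f(x_i)1$. Otherwise $b_0=0$, and $s_i^*bs_i=0$ as soon as $i$ is
not the first letter of $v$ or of $w$. This proves the claim.

The first limit is \eqref{eq:compress} for $b=s_\xi^*as_\eta$. The second
follows from the first with $a=1$ and $\eta=\xi$.
\end{proof}

\begin{proposition}\label{prop:formula}
For every $a$ in $\cO(R,x)$ we have $C(a)=\|a\|_X^{-1}$, where
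$0^{-1}=\infty$.
\end{proposition}

\begin{proof}
If $bac=1$, then $1\le\|b\|\|a\|_X\|c\|$. Hence $C(a)\ge\|a\|_X^{-1}$.

Conversely, let $0<\lambda<\|a\|_X$. The points $x_j$ are dense in $X$, so
there are an index $j$ and finitely supported unit vectors $\xi,\eta$ such
that $\mu=a_{\xi,\eta}(x_j)$ satisfies $|\mu|>\lambda$. Put
\[
b_i=\mu^{-1}(s_\xi s_i)^*,\qquad c_i=s_\eta s_i.
\]
These elements belong to $\cO(R,x)$. Let $i$ tend to infinity through the
indices with $x_i=x_j$. By Lemma~\ref{lem:compress}, $b_iac_i\to1$ and
$\|b_i\|\|c_i\|\to|\mu|^{-1}$. Now \eqref{eq:neumann} gives
$C(a)\le|\mu|^{-1}<\lambda^{-1}$.
\end{proof}

\begin{theorem}\label{thm:uniqueness}
The operator algebra $\cO(R,x)$ is semisimple, and the following conditions
are equivalent:
\begin{enumerate}
\item $X$ is a set of uniqueness for $R$.
\item $\cO(R,x)$ is purely infinite.
\item $\cO(R,x)$ is simple.
\item $\hat f$ is full in $\cO(R,x)$ for every non-zero $f$ in $R$.
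\end{enumerate}
\end{theorem}

\begin{proof}
The set $J=\{a:\|a\|_X=0\}$ is a proper closed ideal. By
Proposition~\ref{prop:formula} every element outside $J$ is full, so $J$
contains all proper ideals.

(1) $\Rightarrow$ (2). If $a\ne0$, then some function $a_{\xi,\eta}$ is
non-zero. It belongs to $R$ by Lemma~\ref{lem:compress}, so it does not
vanish identically on $X$. Hence $\|a\|_X>0$ and $C(a)<\infty$. The algebra
is not $\C$, since $s_1$ is non-zero and not invertible.

(2) $\Rightarrow$ (3) $\Rightarrow$ (4). These are immediate.

(4) $\Rightarrow$ (1). If $f\in R$ vanishes on $X$, then $\hat f$ belongs to
$J$ and is not full. Hence $f=0$.

It remains to prove semisimplicity. The Jacobson radical is a proper ideal,
so it is contained in $J$. Suppose that it contains a non-zero element $a$.
Choose $v,w\in W$ such that $f=a_{\delta_v,\delta_w}$ is non-zero. Then
$f\in R$, and $f$ vanishes on $X$ because $a\in J$. Thus $\hat f(y)=f(y)e$
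for all $y$, and
\[
\big(\hat fs_v^*as_w\hat f\big)(y)=f(y)^3e,\qquad y\in\Omega.
\]
The element $\hat fs_v^*as_w\hat f$ therefore has non-zero spectral radius.
This is impossible, since it lies in the radical.
\end{proof}

\begin{remark}
There are weaker notions of pure infiniteness that do not force simplicity,
see \cite{KR,AGPS}. They require that the elements of the ideal generated by
$a$ be of the form $bac$, or limits of such elements. These notions also fail
when $X$ is not a set of uniqueness. Indeed, suppose that $f$ vanishes on $X$
and that $f(y)\ne0$. Every limit of elements $b\hat fc$ has rank at most one
at $y$, whereas $s_1\hat fs_1^*+s_2\hat fs_2^*$ has rank two there.
\end{remark}

\begin{corollary}\label{cor:uniform}
The algebra $\cO(R,x)$ is uniformly purely infinite if and only if
$\sup_X|f|=\|f\|$ for all $f$ in $R$.
\end{corollary}

\begin{proof}
If the equality holds on $R$, then Lemma~\ref{lem:compress}(1) shows that
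$\|a\|_X=\|a\|$ for all $a$, and so $C=1$ on the unit sphere. Conversely, if
$C\le K$ on the unit sphere, then $\|f\|\le K\sup_X|f|$ for all $f\in R$.
Apply this to $f^n$ and take $n$th roots.
\end{proof}

For example, let $R$ be the disc algebra and let $X$ be the closed disc of
radius $1/2$ about the origin. Then $\cO(R,x)$ is purely infinite, but not
uniformly so. The phenomenon found by Daws and Horv\'ath thus also occurs for
operator algebras.

\section{Trees and sets of uniqueness in the polydisc}\label{sec:trees}

We now specialize. Let $\Omega$ be the closed unit ball of
$\ell^\infty(\Sigma)$ with the product topology, and let $R$ be the closure
in $C(\Omega)$ of the polynomials in the coordinate functions $z_t$,
$t\in\Sigma$. Each $\alpha\in\ell^1(\Sigma)$ defines a function
$\sum_t\alpha(t)z_t$ in $R$.

For a tree $T$ define a linear contraction $\Phi_T$ on $\ell^\infty(\Sigma)$
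by
\begin{equation}\label{eq:Phi}
(\Phi_Tc)(t)=
\begin{cases}
\frac13\big(c(t)-2c(t^-)\big), & t\in T\setminus\{\emptyset\},\\[2pt]
\frac13\,c(t), & \text{otherwise}.
\end{cases}
\end{equation}
It restricts to a continuous map $\Omega\to\Omega$. Put $X_T=\Phi_T(\Omega)$,
which is a closed subset of $\Omega$. For $t\in T$ put
\[
f_t=\sum_{k=0}^{|t|}2^{-k}z_{t|k}\in R.
\]
The sum telescopes when it is composed with $\Phi_T$, and we get
$f_t\circ\Phi_T=\frac13\,2^{-|t|}z_t$. Consequently,
\begin{equation}\label{eq:ft}
\|f_t\|\ge1,\qquad\sup_{X_T}|f_t|=\tfrac13\,2^{-|t|}.
\end{equation}

\begin{lemma}\label{lem:linear}
Let $T$ be a well-founded tree. If $\alpha\in\ell^1(\Sigma)$ annihilates the
range of $\Phi_T$, then $\alpha=0$.
\end{lemma}

\begin{proof}
Apply $\alpha$ to the image under $\Phi_T$ of the indicator function of
$\{t\}$. This gives
\[
\alpha(t)=2\sum_{u\in T\setminus\{\emptyset\},\ u^-=t}\alpha(u),
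\qquad t\in\Sigma.
\]
Hence every $t$ with $\alpha(t)\ne0$ has an immediate successor $u$ in $T$
with $\alpha(u)\ne0$. If $\alpha$ were non-zero, then repeating this step
would produce an infinite branch of $T$.
\end{proof}

\begin{proposition}\label{prop:trees}
The set $X_T$ is a set of uniqueness for $R$ if and only if $T$ is
well-founded.
\end{proposition}

\begin{proof}
Suppose first that $\beta$ is an infinite branch of $T$. The functions
$f_{\beta|n}$ converge uniformly to $f=\sum_k2^{-k}z_{\beta|k}$. By
\eqref{eq:ft}, $f$ is non-zero and vanishes on $X_T$.

Suppose now that $T$ is well-founded and that $f\in R$ vanishes on $X_T$. For
$k\ge0$ put
\[
h_k(y)=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta}y)e^{-ik\theta}\,d\theta,
\qquad y\in\Omega.
\]
For fixed $y$, the function $\zeta\mapsto f(\zeta y)$ belongs to the disc
algebra and has Taylor coefficients $h_k(y)$. It is therefore enough to show
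that $h_k=0$ for all $k$. As $X_T$ is invariant under rotations, each $h_k$
vanishes on $X_T$. The function $h_0$ is constant, so it is zero.

Let $k\ge1$. The map $f\mapsto h_k$ is contractive and sends a polynomial to
its homogeneous part of degree $k$. Hence $h_k$ is a uniform limit on
$\Omega$ of homogeneous polynomials $P_n$ of degree $k$. Write
$P_n(y)=L_n(y,\dots,y)$, where $L_n$ is a symmetric $k$-linear form on
$\ell^\infty(\Sigma)$ that depends on finitely many coordinates. The
polarization formula
\begin{equation}\label{eq:polar}
L_n(y_1,\dots,y_k)=\frac1{2^kk!}\sum_{\varepsilon\in\{\pm1\}^k}
\varepsilon_1\cdots\varepsilon_k\,
P_n(\varepsilon_1y_1+\dots+\varepsilon_ky_k)
\end{equation}
gives $\|L_n-L_m\|\le(k^k/k!)\sup_\Omega|P_n-P_m|$. Thus $(L_n)$ converges in
norm to a symmetric $k$-linear form $L$, and $L(y,\dots,y)=h_k(y)$ for
$y\in\Omega$. When all variables but one are fixed, $L$ is a norm limit of
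finitely supported functionals, so it is given by an element of
$\ell^1(\Sigma)$.

Let $V$ be the range of $\Phi_T$. Every element of $V$ is a multiple of an
element of $X_T$, so $L(y,\dots,y)=0$ for all $y\in V$. By polarization, $L$
vanishes on $V^k$. Suppose that $1\le j\le k$ and that $L$ vanishes on
$\ell^\infty(\Sigma)^{j-1}\times V^{k-j+1}$. Lemma~\ref{lem:linear}, applied
in the $j$th variable, shows that $L$ vanishes on
$\ell^\infty(\Sigma)^{j}\times V^{k-j}$. After $k$ steps we obtain $L=0$, and
so $h_k=0$.
\end{proof}

\section{The complexity of pure infiniteness}\label{sec:complexity}

We keep $\Omega$ and $R$ as in Section~\ref{sec:trees}. Fix a dense sequence
$(c_i)$ in $\Omega$ in which every term is repeated infinitely often. For a
tree $T$ put
\[
x^T=(\Phi_Tc_i)_{i\in\N},\qquad A_T=\cO(R,x^T).
\]
The terms of $x^T$ are repeated infinitely often and are dense in $X_T$, so
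the results of Section~\ref{sec:toeplitz} apply with $X=X_T$.

\begin{theorem}\label{thm:main}
There is a continuous map $T\mapsto I_T$ from $\Tree$ to $\cB$ with the
following properties:
\begin{enumerate}
\item $F/I_T$ is isometrically isomorphic to the semisimple operator algebra
$A_T$.
\item If $T$ is well-founded, then $A_T$ is purely infinite.
\item If $T$ is not well-founded, then $A_T$ is not simple.
\end{enumerate}
Consequently, the purely infinite algebras and the simple algebras each form
a complete coanalytic subset of $\cB$. Neither set is Borel.
\end{theorem}

\begin{proof}
All the algebras $A_T$ lie in the same $C^*$-algebra $D$. The algebra $A_T$
is generated by the operators $s_i$ and $s_i^*$, which do not depend on $T$,
and by the countably many elements
\[
\hat z_t\colon\ y\mapsto y(t)\,e+\sum_{i\in\N}(\Phi_Tc_i)(t)\,s_is_i^*,
\qquad t\in\Sigma.
\]
By \eqref{eq:Phi}, the element $\hat z_t$ depends only on whether $t$ belongs
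to $T$. It is thus a locally constant function of $T$, and
Proposition~\ref{prop:codes}(2) provides the continuous map $T\mapsto I_T$.
Properties (1), (2) and (3) follow from Theorem~\ref{thm:uniqueness} and
Proposition~\ref{prop:trees}.

Both sets in the last statement are coanalytic by
Proposition~\ref{prop:codes}(1). By (2) and (3), the preimage of each of them
under $T\mapsto I_T$ is $\WF$.
\end{proof}

The next corollary shows that a sufficient condition for simplicity, if it is
Borel or even analytic, must miss some purely infinite operator algebra in
all of its equivalent norms.

\begin{corollary}\label{cor:analytic}
Let $\mathcal A$ be an analytic subset of $\cB$ that consists of codes of
simple algebras. Then there is a separable purely infinite operator algebra
that is not isomorphic, as a Banach algebra, to $F/I$ for any
$I\in\mathcal A$.
\end{corollary}

\begin{proof}
Isomorphism is an analytic relation on $\cB$. Indeed, take $F_0$ to be a
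countable dense $(\mathbb Q+i\mathbb Q)$-subalgebra of $F$. Then $F/I$ and
$F/I'$ are isomorphic if and only if there are $K\in\N$ and a map
$\varphi\colon F_0\to F$ that, modulo $I'$, is a homomorphism with dense
range, and that satisfies
$K^{-1}\|\xi\|_I\le\|\varphi(\xi)\|_{I'}\le K\|\xi\|_I$ for $\xi\in F_0$.
These are Borel conditions on $(I,I',K,\varphi)$.

It follows that the set of trees $T$ for which $A_T$ is isomorphic to an
algebra coded in $\mathcal A$ is analytic. It is contained in $\WF$ by
Theorem~\ref{thm:main}(3), and the inclusion is proper because $\WF$ is not
analytic.
\end{proof}

The failure of uniformity can be measured by an ordinal index, in the manner
of Bourgain, \cite{Bourgain}. Recall that the rank of a node in a
well-founded tree is defined recursively by
$\rho(\sigma)=\sup\{\rho(\tau)+1:\tau\text{ properly extends }\sigma\}$, and
that the rank of the tree is the rank of the empty sequence.

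\begin{definition}
For a Banach algebra $A$, let $\cT(A)$ be the tree consisting of the empty
sequence and all finite sequences $(a_0,\dots,a_n)$ in $A$ such that
\[
\|a_k\|\ge1,\quad C(a_k)\ge2^k\quad(0\le k\le n),\qquad
\|a_k-a_{k-1}\|\le2^{-k}\quad(1\le k\le n).
\]
If $\cT(A)$ is well-founded, let $o(A)$ denote its rank.
\end{definition}

\begin{theorem}\label{thm:rank}
Let $A\ne\C$ be a separable Banach algebra.
\begin{enumerate}
\item $A$ is purely infinite if and only if $\cT(A)$ is well-founded. In this
case $o(A)$ is a countable ordinal.
\item $A$ is uniformly purely infinite if and only if $\cT(A)$ is
well-founded and $o(A)$ is finite.
\item For every countable ordinal $\alpha$ there is a separable purely
infinite operator algebra $B$ with $o(B)\ge\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). If $\|a\|=1$ and $C(a)=\infty$, then $(a,a,\dots)$ is an infinite
branch. Conversely, an infinite branch $(a_k)$ converges to an element $a$
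with $\|a\|\ge1$, and $C(a)\ge\limsup_kC(a_k)=\infty$ by upper
semi-continuity. This proves the equivalence.

Upper semi-continuity also shows that $\cT(A)$ is closed in the Polish space
of finite sequences in $A$. An analytic well-founded relation on a Polish
space has countable rank, \cite[Theorem 31.1]{Kechris}, so $o(A)$ is
countable.

(2). Note that $C(\lambda a)=C(a)/\lambda$ for $\lambda>0$. If $C<2^n$ on the
unit sphere, then no sequence in $\cT(A)$ has more than $n$ terms. If $C$ is
unbounded on the unit sphere, then $\cT(A)$ contains constant sequences of
every finite length.

(3). Choose a well-founded tree $T$ on $\N$ of rank at least $\alpha$, and
let $B=A_T$. For $t\in T$, Proposition~\ref{prop:formula} and \eqref{eq:ft}
give $\|\hat f_t\|\ge1$ and $C(\hat f_t)=3\cdot2^{|t|}$. Moreover,
$\|\hat f_t-\hat f_{t^-}\|=2^{-|t|}$ when $t\ne\emptyset$. Hence
\[
t\mapsto\big(\hat f_{t|0},\hat f_{t|1},\dots,\hat f_t\big)
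\]
maps $T$ into $\cT(B)$ and preserves proper extension. Such a map cannot
decrease ranks, so $o(B)\ge\alpha$.
\end{proof}

By contrast, every unital purely infinite simple $C^*$-algebra $A$ has
$o(A)=1$, because $C(a)=\|a\|^{-1}$ in such an algebra.

\section{Simplicity of stably finite operator algebras}\label{sec:finite}

The algebras $A_T$ contain proper isometries, but infiniteness is not the
source of the complexity of simplicity. To see this we replace the isometries
by matrix units. A Banach algebra is \emph{stably finite} if $ab=1$ implies
$ba=1$ in every matrix algebra over it.

Let $\Omega$, $R$, $x$ and $X$ be as in Section~\ref{sec:toeplitz}. Let $H$
be the Hilbert space with orthonormal basis $(\delta_E)$ indexed by the
finite subsets $E$ of $\N$, and put $[n]=\{1,\dots,n\}$ for $n\ge0$.
Splitting $E$ into $E\cap[n]$ and $E\setminus[n]$ factors $H$ as
$\C^{2^n}\otimes H_n$. Put $M_n=B(\C^{2^n})\otimes1$, so that
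$M_0\subseteq M_1\subseteq\cdots$. For $f\in R$ define a norm-continuous
function $f^{(n)}\colon\Omega\to B(H)$ by
\[
f^{(n)}(y)\delta_E=
\begin{cases}
f(y)\delta_E, & E\subseteq[n],\\
f(x_k)\delta_E, & E\not\subseteq[n]\text{ and }k=\min(E\setminus[n]).
\end{cases}
\]
It acts on the second tensor factor. Hence the span $B_n$ of the products
$mf^{(n)}$, with $m\in M_n$ and $f\in R$, is a copy of the algebra of
$2^n\times2^n$ matrices over $R$. Let $p_k\in M_k$ be the projection onto the
closed span of the vectors $\delta_E$ with $k\in E$. Then
\[
f^{(n)}=(1-p_{n+1})f^{(n+1)}+f(x_{n+1})p_{n+1},
\]
so $B_n\subseteq B_{n+1}$. Let $\cG(R,x)$ be the closure of $\bigcup_nB_n$.
For $R=C(\Omega)$ this is an inductive limit of the type studied in
\cite{Goodearl}.

\begin{proposition}\label{prop:finite}
The operator algebra $\cG(R,x)$ is semisimple and stably finite. It is simple
if and only if $X$ is a set of uniqueness for $R$.
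\end{proposition}

\begin{proof}
Write $\cG=\cG(R,x)$. It is a unital subalgebra of $\cG(C(\Omega),x)$, which
is an inductive limit of matrix algebras over $C(\Omega)$ and therefore a
stably finite $C^*$-algebra. Hence $\cG$ is stably finite.

For $b\in\cG$ and finite sets $E,E'$ put
$b_{E,E'}(y)=\langle b(y)\delta_{E'},\delta_E\rangle$. This function belongs
to $R$, as one checks first for $b=mf^{(n)}$. Let $J$ be the proper closed
ideal of those $b\in\cG$ that vanish on $X$. We claim that every element
outside $J$ is full.

For $E\subseteq[k-1]$ let $v_{E,k}$ be the matrix unit in $M_k$ that sends
$\delta_{\{k\}}$ to $\delta_{E\cup\{k\}}$, and put $q_k=v_{\emptyset,k}$,
which is a non-zero projection. If $b=mf^{(n)}$ with $m\in M_n$, and if
$E,E'\subseteq[n]$ and $k>n$, then $f^{(n)}v_{E',k}=f(x_k)v_{E',k}$, and so
\[
v_{E,k}^*\,b\,v_{E',k}
=f(x_k)\langle m\delta_{E'},\delta_E\rangle\,q_k=b_{E,E'}(x_k)\,q_k.
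\]
By linearity and density,
\[
\lim_{k\to\infty}\big\|v_{E,k}^*\,b\,v_{E',k}-b_{E,E'}(x_k)\,q_k\big\|=0
\]
for all $b\in\cG$ and all $E,E'$. If $b\notin J$, then $b_{E,E'}(x_j)\ne0$
for some $E$, $E'$ and $j$. For a large $k$ with $x_k=x_j$, the element
$v_{E,k}^*bv_{E',k}$ is then invertible in $q_k\cG q_k$. The ideal generated
by $b$ thus contains $q_k$, and hence it contains the simple algebra $M_k$
and its unit. This proves the claim.

It follows that $\cG$ is simple if and only if $J=0$. If $X$ is a set of
uniqueness and $b\in J$, then all the functions $b_{E,E'}$ are zero, so
$b=0$. If a non-zero $f\in R$ vanishes on $X$, then $f^{(0)}$ is a non-zero
element of $J$.

Finally, suppose that $b$ is a non-zero element of the radical. Then
$b\in J$, and some $f=b_{E,E'}$ is non-zero and vanishes on $X$. Thus
$f^{(0)}(y)=f(y)e$, where $e$ is the projection onto $\C\delta_\emptyset$.
Choose $n$ and $u,u'\in M_n$ with $u\delta_\emptyset=\delta_E$ and
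$u'\delta_\emptyset=\delta_{E'}$. The element $f^{(0)}u^*bu'f^{(0)}$ lies in
the radical and takes the value $f(y)^3e$ at $y$. It has non-zero spectral
radius, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:finite}
There is a continuous map $\Tree\to\cB$ whose values code semisimple, stably
finite operator algebras, and such that the algebra attached to $T$ is simple
if and only if $T$ is well-founded.
\end{theorem}

\begin{proof}
Attach to $T$ the algebra $\cG(R,x^T)$, with $R$ and $x^T$ as in
Section~\ref{sec:complexity}. It is generated by the matrix units of the
algebras $M_n$ and by the elements $z_t^{(n)}$. Each $z_t^{(n)}$ depends only
on whether $t$ belongs to $T$. Now apply Propositions~\ref{prop:codes}(2),
\ref{prop:trees} and~\ref{prop:finite}.
\end{proof}

Both constructions rely on the absence of an involution. When
$R=C(\Omega)$, the only closed set of uniqueness is $\Omega$ itself, and the
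trees leave no trace. It would be interesting to know whether some purely
Banach algebraic hypothesis has the same effect. We do not know, for
instance, whether pure infiniteness agrees with a Borel condition on the
class of separable amenable Banach algebras.

\end{document}
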